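\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\seqo}{{}^{<\omega}\omega}
\newcommand{\G}{\mathbb{G}}
\newcommand{\res}{\restriction}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Invariant universality from the separation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Analytic quasi-orders, Borel reducibility, invariant universality,
Polish group actions, separation theorem}
\subjclass[2020]{03E15}

\begin{abstract}
Camerlo, Marcone and Motto Ros found a condition on stabilizers under which an
analytic quasi-order, paired with an analytic equivalence relation, is
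invariantly universal. We give a simpler proof of their theorem in its full
generality. The original argument selects representatives of cosets in a Borel
way and then applies Luzin's theorem on sets of uniqueness. Ours needs neither
step. The separation theorem attaches to each point a closed set of candidate
witnesses, and the point lies in the relevant saturation exactly when this set
is nonempty and all the candidates are correct.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ and $R'$ be binary relations on standard Borel spaces $X$ and $X'$. A
function $f \colon X \to X'$ is a \emph{reduction} of $R$ to $R'$ if
$x \mathrel{R} x' \iff f(x) \mathrel{R'} f(x')$ for all $x,x' \in X$. We write
$R \leq_B R'$ when there is a Borel reduction, and $R \sim_B R'$ when there are
Borel reductions both ways. For a quasi-order $S$ we put $E_S = S \cap S^{-1}$.

Louveau and Rosendal \cite{LR} showed that embeddability between countable
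combinatorial trees (connected acyclic graphs) is a \emph{complete} analytic
quasi-order, that is, every analytic quasi-order Borel reduces to it. Friedman
and Motto Ros \cite{FM} then realized every analytic quasi-order, up to
$\sim_B$, as embeddability on a Borel class of structures closed under
isomorphism. Camerlo, Marcone and Motto Ros gave this property a name.

\begin{defin}[\cite{CMM}]
Let $S$ be an analytic quasi-order and $E \subseteq E_S$ an analytic
equivalence relation on a standard Borel space $Z$. The pair $(S,E)$ is
\emph{invariantly universal} if every analytic quasi-order $R$ satisfies
$R \sim_B S \res B$ for some $E$-invariant Borel set $B \subseteq Z$.
\end{defin}

The main result of \cite{CMM}, stated below as Theorem \ref{main}, is a
sufficient condition for invariant universality. It was applied there to
graphs, colored linear orders, dendrites, metric spaces and Banach spaces, and
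later to groups \cite{CM} and to quandles and fields \cite{BCM}. The purpose of
this note is to prove it more simply.

The difficulty in the theorem is to show that a certain set
$A = \{ y \cdot h(x) \mid x \in X,\ y \in Y\}$ is Borel. Here $Y$ is a Polish
group, and the points $h(x)$ lie in distinct orbits and have stabilizers
depending on $x$ in a Borel way. The only proof of the theorem that we know of
is the one in \cite{CMM}, which goes as follows. A parametrized form of
Burgess' theorem, derived from the Kuratowski--Ryll-Nardzewski selection
theorem, provides Borel transversals for the cosets of all the stabilizers. The
saturation is identified with the set of points having exactly one witness in
these transversals, and so it is coanalytic by Luzin's unicity theorem. The
remaining measurability questions are settled by the Luzin--Souslin theorem on
injective images and by the theorem on functions with analytic graph. The same
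method, through a transversal for the cosets, underlies the classical proof
that orbits are Borel \cite[Theorem 15.14]{Kec} and its extension to groupoids
\cite[\S 5.1]{Lup}. Levi and Maitra \cite{LM} likewise use a selection theorem
to study Borel images of Polish spaces.

We observe that there is no need to make the witness unique. A point
$w = y \cdot h(x)$ of $A$ determines $x$ and the whole coset of group elements
carrying $h(x)$ to $w$. By the separation theorem, these data extend to Borel
functions $\rho(w)$ and $C(w)$ defined for all $w$, with $C(w)$ a closed subset
of $Y$. Then
\[
w \in A \iff C(w) \neq \emptyset \text{ and \emph{every} } y \in C(w)
\text{ carries } h(\rho(w)) \text{ to } w,
\]
and this is a coanalytic condition. Moreover, $\rho$ already gives the reverse
reduction required for invariant universality. Thus one application of
separation replaces the selection theorem, the transversals, the unicity
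theorem, the Luzin--Souslin theorem and the theorem on analytic graphs.
Extending a left inverse and then testing it is a folklore way of proving the
Luzin--Souslin theorem. What we have not found in the literature is its use
with whole cosets and a universal quantifier.

Section \ref{prelim} lists the textbook facts on which the proof rests. Section
\ref{trees} treats the class of trees that appears in the statement of the
theorem. Its ideas come from \cite{LR,FM,CMM}, and we include a direct proof so
that no result of those papers has to be assumed. The new argument is in
Section \ref{secmain}. The last two sections record some consequences and a
question.

\section{Preliminaries and notation}\label{prelim}

Apart from the elementary properties of analytic sets, we use the following
facts.

\begin{enumerate}[(A)]
\item Two disjoint analytic subsets of a standard Borel space can be separated
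  by a Borel set. In particular, a set that is analytic and coanalytic is Borel
  \cite[Theorems 14.7 and 14.11]{Kec}.
\item Every standard Borel space is isomorphic to a Borel subset of
  ${}^\omega 2$. (Embed a Polish space as a $G_\delta$ subset of the Hilbert
  cube and take binary expansions.)
\item If $Y$ is Polish, the set $F(Y)$ of its closed subsets is a standard
  Borel space under the $\sigma$-algebra generated by the sets
  $\{C \mid C \cap U \neq \emptyset\}$ with $U$ open \cite[Theorem 12.6]{Kec}.
\item In a Borel action of a Polish group on a standard Borel space, all
  stabilizers are closed \cite[Theorem 9.17]{Kec}.
\end{enumerate}

Facts (C) and (D) are already implicit in the statement of the main theorem. If
$Y$ is a Polish group with a countable basis $(U_n)$, then for $C \in F(Y)$ and
open $U \subseteq Y$ we have
\begin{align*}
y \in C &\iff \forall n\, (y \in U_n \Rightarrow C \cap U_n \neq \emptyset),\\
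yC \cap U \neq \emptyset &\iff \exists m,n\, (U_m U_n \subseteq U \wedge
  y \in U_m \wedge C \cap U_n \neq \emptyset).
\end{align*}
So the relation $y \in C$ and the map $(y,C) \mapsto yC$ are Borel.

We shall use separation in the following classical form.

\begin{lemma}\label{factor}
Let $P,V,W$ be nonempty standard Borel spaces, and let $p \colon P \to W$ and
$q \colon P \to V$ be Borel. If $q$ is constant on each fiber of $p$, then
$q = \psi \circ p$ for some Borel $\psi \colon W \to V$.
\end{lemma}

\begin{proof}
By (B), assume that $V$ is a Borel subset of ${}^\omega 2$. For each $n$, the
analytic sets $\{p(\xi) \mid q(\xi)(n) = 1\}$ and
$\{p(\xi) \mid q(\xi)(n) = 0\}$ are disjoint. Choose a Borel set $D_n$ that
contains the first and misses the second. Let $\psi(w)$ be the characteristic
function of $\{n \mid w \in D_n\}$ if this belongs to $V$, and a fixed element
of $V$ otherwise.
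\end{proof}

We write $|s|$ for the length of a finite sequence $s$, and $0^n$ for the
sequence of $n$ zeros. Sequences of natural numbers of equal length are
compared and added coordinatewise. A tree $T$ on $2 \times \omega$ is
\emph{normal} if $(u,s) \in T$ and $s \leq t$ imply $(u,t) \in T$.
Embeddability of graphs is denoted by $\sqsubseteq$. An injective
adjacency-preserving map between combinatorial trees preserves distances, and
hence is an embedding.

\section{Coding quasi-orders by combinatorial trees}\label{trees}

We first describe the class $\G$ of \cite[\S 3]{CMM}. Fix bijections
$\# \colon \seqo \to \omega$ and $\theta \colon {}^{<\omega}2 \to \omega$, with
$\theta(u) < \theta(v)$ whenever $|u| < |v|$. Given a normal tree $T$, the
combinatorial tree $G_T$ is built as follows. Take the tree $\seqo$, whose
elements we call \emph{nodes}, and subdivide each edge once. Then attach to
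each node $s$:
\begin{itemize}
\item a \emph{star}, consisting of a path of length $2$ from $s$ to a new
  vertex $s^{++}$, and paths of lengths $1,2,\dots,\#s+3$ hanging from
  $s^{++}$;
\item for each $u$ with $(u,s) \in T$, a \emph{$u$-fork}, consisting of a path
  of length $2\theta(u)+3$ from $s$ to a new vertex $c_{u,s}$, called its
  \emph{center}, and two paths of lengths $1$ and $2$ hanging from $c_{u,s}$.
\end{itemize}
Each $G_T$ is coded as a graph on $\omega$ so that $T \mapsto G_T$ is Borel.
The set of these graphs is $\G$, with the Borel structure inherited from the
space of graphs on $\omega$.

The vertices of valence at least $3$ are the nodes (infinite valence), the
vertices $s^{++}$ (valence $\#s+4$) and the centers (valence $3$). It follows
that the isomorphism type of $G_T$ determines $T$. Indeed, $s^{++}$ is
recognized by its valence, $s$ is the node closest to it, and $(u,s) \in T$
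exactly when some center has $s$ as its closest node, at distance
$2\theta(u)+3$. Hence $T \mapsto G_T$ is injective, and isomorphic elements of
$\G$ are equal.

The next proof merges the normal form and the graph coding of
\cite[Theorems 2.4 and 3.1]{LR}. The way injectivity is obtained is from
\cite[\S 2]{FM}, and the adjustment for the stars is from \cite[\S 3]{CMM}.

\begin{proposition}\label{coding}
Every analytic quasi-order $R$ on a standard Borel space $X$ has an injective
Borel reduction $r \colon X \to \G$ to $\sqsubseteq$.
\end{proposition}

\begin{proof}
Assume that $X$ is a Borel subset of ${}^\omega 2$, and write $R$ as the
projection of the body of a tree $K$ on $2 \times 2 \times \omega$. For
$u,v \in {}^n 2$ and $s \in {}^n\omega$, write $u \to_s v$ if $n=0$, or if
there is a chain $u = u_0,\dots,u_k = v$ with $0 \leq k \leq s(0)$ and labels
$s_1,\dots,s_k \leq s$ such that $(u_{i-1},u_i,s_i) \in K$ for
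$1 \leq i \leq k$. This relation is preserved by restricting $u,v,s$ and by
increasing $s$. Moreover:
\begin{enumerate}[(i)]
\item $u \to_{0^n} v$ if and only if $u=v$;
\item $u \to_s v$ and $v \to_t w$ imply $u \to_{s+t} w$;
\item for $x,x' \in X$, we have $x \mathrel{R} x'$ if and only if some
  $\beta \in {}^\omega\omega$ satisfies
  $x \res n \to_{\beta \res n} x' \res n$ for all $n$.
\end{enumerate}
In (i) the chain must have $k=0$, and for (ii) we concatenate chains. For
(iii), if $(x,x',\alpha)$ is a branch of $K$, take $\beta(i) = \alpha(i)+1$.
Conversely, given $\beta$, there are only finitely many labelled chains at each
level $n$. So K\"onig's lemma yields
$x = x_0 \mathrel{R} x_1 \mathrel{R} \cdots \mathrel{R} x_k = x'$.

Let $T_x = \{(u,s) \mid u \to_s x \res |u|\}$ and $r(x) = G_{T_x}$. The tree
$T_x$ is normal, depends continuously on $x$, and determines $x$ by (i). So $r$
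is Borel and injective.

Suppose that $x \mathrel{R} x'$, with $\beta$ as in (iii). Define
$\varphi(\emptyset) = \emptyset$ and
$\varphi(s^\smallfrown i) = \varphi(s)^\smallfrown m_i$, where
$m_0 < m_1 < \cdots$ are chosen, for each $s$, so large that
$m_i \geq i + \beta(|s|)$ and
$\#(\varphi(s)^\smallfrown m_i) \geq \#(s^\smallfrown i)$. Then $\varphi$ is
injective, and the star at $s$ fits into the star at $\varphi(s)$. Since
$\varphi(s) \geq s + \beta \res |s|$, (ii) and normality show that
$(u,s) \in T_x$ implies $(u,\varphi(s)) \in T_{x'}$, so each fork at $s$ has a
copy at $\varphi(s)$. Thus $\varphi$ extends to an embedding of $r(x)$ into
$r(x')$.

Conversely, let $e$ embed $r(x)$ into $r(x')$. It preserves distances and does
not lower valences, so it sends nodes to nodes. It also sends centers to
centers, since these are the vertices of valence at least $3$ at odd distance
from the nodes. The only node and center at distance $3$ from each other are
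$\emptyset$ and $c_{\emptyset,\emptyset}$, so $e(\emptyset) = \emptyset$. Hence
$e$ preserves length and inclusion of nodes, and there is $\beta$ with
$e(0^n) = \beta \res n$ for all $n$. The distance from $\emptyset$ to $c_{u,s}$
is $2|u| + 2\theta(u) + 3$. This number determines $u$, because
$\theta(u) < \theta(v)$ implies $|u| \leq |v|$. So $e$ sends the center
$c_{x \res n,\, 0^n}$, which exists by (i), to some $c_{x \res n,\, t}$.
Comparing the vertices at distance $2n$ from $\emptyset$ on the paths to these
two centers gives $t = \beta \res n$. Therefore
$(x \res n, \beta \res n) \in T_{x'}$ for all $n$, and $x \mathrel{R} x'$ by
(iii).
\end{proof}

\section{The main theorem}\label{secmain}

The following lemma is the new part of the proof.

\begin{lemma}\label{saturation}
Let a Polish group $Y$ act in a Borel way on a standard Borel space $W$. Let
$X$ be a nonempty standard Borel space, and let $h \colon X \to W$ be a Borel
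map sending distinct points to distinct orbits. Suppose that the stabilizer
$H_x \in F(Y)$ of $h(x)$ is a Borel function of $x$. Then
$A = \{y \cdot h(x) \mid x \in X,\ y \in Y\}$ is Borel, and there is a Borel
map $\rho \colon W \to X$ with $\rho(y \cdot h(x)) = x$ for all $x$ and $y$.
\end{lemma}

\begin{proof}
If $y \cdot h(x) = y' \cdot h(x')$, then $x = x'$ and so $yH_x = y'H_{x'}$.
Thus Lemma \ref{factor} applies to the Borel maps $p(x,y) = y \cdot h(x)$ and
$q(x,y) = (x, yH_x)$. It gives Borel maps $\rho \colon W \to X$ and
$C \colon W \to F(Y)$ such that
\[
\rho(y \cdot h(x)) = x \quad \text{and} \quad C(y \cdot h(x)) = yH_x .
\]
Whatever values these maps take outside $A$, every $w \in W$ satisfies
\[
w \in A \iff C(w) \neq \emptyset \ \wedge\
\forall y \in Y\, \bigl(y \in C(w) \Rightarrow y \cdot h(\rho(w)) = w\bigr).
\]
Indeed, if $w = y_0 \cdot h(x)$, then $\rho(w) = x$, and each element of the
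nonempty set $C(w) = y_0H_x$ carries $h(x)$ to $w$. If the right-hand side
holds, any $y \in C(w)$ witnesses that $w \in A$. The right-hand side is
coanalytic and $A = p(X \times Y)$ is analytic, so $A$ is Borel.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{CMM}}]\label{main}
On a standard Borel space $Z$, let $S$ be an analytic quasi-order and
$E \subseteq E_S$ an analytic equivalence relation. Assume the following.
\begin{enumerate}[\upshape (1)]
\item A Borel map $f \colon \G \to Z$ reduces $\sqsubseteq$ to $S$, and also
  reduces equality (equivalently, isomorphism) to $E$.
\item A Borel map $g \colon Z \to W$ reduces $E$ to the orbit equivalence
  relation of a Borel action of a Polish group $Y$ on a standard Borel space
  $W$.
\item The map $\Sigma \colon \G \to F(Y)$ sending $G$ to the stabilizer of
  $g(f(G))$ is Borel.
\end{enumerate}
Then $(S,E)$ is invariantly universal.
\end{theorem}

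\begin{proof}
Let $R$ be an analytic quasi-order on a standard Borel space $X$, which we may
assume nonempty. Take $r$ from Proposition \ref{coding} and put
$\pi = f \circ r$. Then $\pi$ reduces $R$ to $S$ and equality to $E$. So
$h = g \circ \pi$ sends distinct points to distinct orbits, and its stabilizer
map $\Sigma \circ r$ is Borel. Let $A$ and $\rho$ be given by Lemma
\ref{saturation}, and put $B = g^{-1}(A)$ and $\sigma = \rho \circ g$.

The set $B$ is Borel and $E$-invariant. It contains $\pi(X)$, so $\pi$
witnesses $R \leq_B S \res B$. If $z \in B$, then $g(z)$ is in the orbit of
$h(\sigma(z))$, which means that $z \mathrel{E} \pi(\sigma(z))$. Since
$E \subseteq E_S$, for $z,z' \in B$ we get
\[
z \mathrel{S} z' \iff \pi(\sigma(z)) \mathrel{S} \pi(\sigma(z'))
\iff \sigma(z) \mathrel{R} \sigma(z').
\]
So $\sigma$ witnesses $S \res B \leq_B R$.
\end{proof}

\begin{remark}
In \cite{CM} the theorem is stated with $g$ defined only on a coanalytic
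$E$-invariant set containing $f(\G)$. The same proof covers this form. The set
$B = g^{-1}(A)$ is then coanalytic, and it is analytic because it is the
$E$-saturation of $\pi(X)$.
\end{remark}

\section{Applications}

We used none of the following classical theorems, and each is a special case of
Lemma \ref{saturation}. They are, in order, the Luzin--Souslin theorem
\cite[\S 15.A]{Kec}, the theorem of Ryll-Nardzewski and Miller
\cite[Theorem 15.14]{Kec}, and one implication of a theorem of Becker and
Kechris \cite[Theorem 7.1.2]{BK}.

\begin{corollary}
Let $X$ and $W$ be nonempty standard Borel spaces, and let a Polish group $Y$
act in a Borel way on $W$.
\begin{enumerate}[\upshape (a)]
\item Every Borel injection $X \to W$ has Borel range.
\item Every orbit is Borel.
\item If the stabilizer of $w$ is a Borel function of $w \in W$, then the orbit
  equivalence relation is Borel.
\end{enumerate}
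\end{corollary}

\begin{proof}
Apply Lemma \ref{saturation} with the trivial group for (a), and with a
one-point domain for (b). For (c), let $Y$ act on the second coordinate of
$W \times W$ and take $h(w) = (w,w)$.
\end{proof}

\section{An open problem}

The class $\G$ enters the proof of Theorem \ref{main} only through Proposition
\ref{coding}. We do not know whether its particular form matters.

\begin{question}
Does Theorem \ref{main} remain true if embeddability on $\G$ is replaced by an
arbitrary complete analytic quasi-order $Q$?
\end{question}

This is equivalent to \cite[Question 6.1]{CMM}, which asks whether $(Q,{=})$ is
invariantly universal for every such $Q$. For one direction, let $f$ and $g$ be
the identity and let $Y$ be trivial. For the other, choose a Borel set $X$ with
$R \sim_B Q \res X$, and run the proof of Theorem \ref{main} for $Q \res X$
with $r$ the inclusion map.

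\end{document}
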